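\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}

\title{Counting versus ordering in monadic second-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monadic second-order logic (MSO) can count modulo every integer on a class of finite structures if it can define a linear order there with set parameters. We prove the converse for every class of graphs that excludes a half-graph: if MSO can express that a set has even size, then it can define a linear order. The same holds for laminar set systems, for graphs of bounded clique-width and, if sets of tuples may be quantified, for every class of finite relational structures. The proof rests on a decomposition theorem that needs no bound on width: an MSO-transduction computes an analogue of a depth-first search tree in every graph that excludes a fixed half-graph, without quantifying over edges. We also show that, on all these classes, counting quantifiers that do not depend on a set variable can be removed from transductions, whether or not an order is definable.
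\end{abstract}

\section{Introduction}

An MSO-transduction builds one finite structure from another. It guesses a bounded number of sets, called \emph{parameters}, takes a bounded number of copies of the universe, and defines its output by MSO-formulas. Whatever MSO can say about the output, it can also say about the input~\cite{CE}. Two kinds of output are especially useful. A tree allows a formula to work by recursion. A linear order allows it to count, for instance by marking every second element of a set. On arbitrary structures, MSO is weaker than its extension CMSO by modular counting, which is weaker than order-invariant MSO~\cite{GR}.

Much work has gone into obtaining trees without order and without counting. Courcelle obtained modular decompositions with the help of an order~\cite{CouX}. Boja\'nczyk~\cite{Boj} and Campbell et al.~\cite{CGKKK} used counting instead to obtain the tree of a laminar set system, and Campbell and K\"ohler~\cite{CK} then removed the counting. Their transduction is an ingredient in the recent theorem of Siebertz~\cite{Sie} that MSO can decompose graphs of bounded clique-width, which followed the results for treewidth~\cite{BP} and linear clique-width~\cite{BGP}. In each case the output has bounded width or is a canonical decomposition along very simple separations.

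Campbell and K\"ohler also studied when counting itself can be simulated in MSO. They showed that this is possible on laminar set systems whose trees have bounded degree, and impossible on large stars. The standard sufficient condition is a definable order, and Blumensath and Courcelle~\cite{BC} characterised the existence of such an order for several families of graph classes. We show that this condition is also necessary, in a setting that goes far beyond bounded width.

A \emph{ladder} of length $\ell$ in a binary relation $E$ consists of elements $a_1,\dots,a_\ell,b_1,\dots,b_\ell$ such that $E(a_i,b_j)$ holds exactly when $i\le j$. A class of structures with unary and binary relations is \emph{stable} if its ladders have bounded length. For graphs, this means that some half-graph is excluded as a semi-induced subgraph. Examples are the classes that exclude a biclique as a subgraph, and their complements. Incidence structures of arbitrary relational structures also form stable classes. Results about stable classes therefore cover $\MSO_2$, the logic that quantifies over sets of edges or tuples, on \emph{all} finite relational structures.

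More generally, we call a class \emph{tame} if each symbol of its vocabulary denotes, throughout the class, one of the following:
\begin{itemize}
\item a unary relation, or a binary relation with ladders of bounded length;
\item the edge relation of a graph of bounded clique-width;
\item a set predicate whose sets form a laminar set system.
\end{itemize}
A relational structure is \emph{normal} if one of its relations is the descendant relation of a tree on its universe, and every tuple of every relation lies on one branch of this tree. A connected graph with a depth-first search tree is an example. Any linear order would make a structure normal, so the point of the following theorem is that the tree is definable.

\begin{theorem}\label{thm:normal}
For every tame class $\cC$ there is an MSO-transduction that, given $\mathbb A\in\cC$, has among its outputs a normal structure that contains the elements of $\mathbb A$ and in which fixed MSO-formulas define $\mathbb A$.
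\end{theorem}

We use this decomposition for two purposes. The first is our main result on counting. Let $\MSO[m]$ be MSO with the predicates $|X|\equiv j\pmod m$, so that $\MSO[1]$ is plain MSO.

\begin{theorem}\label{thm:main}
Let $\cC$ be a tame class and let $m\ge1$. The following are equivalent.
\begin{enumerate}
\item For some $p$ not dividing $m$, the predicate ``$p$ divides $|X|$'' is $\MSO[m]$-definable on $\cC$ with parameters.
\item Every CMSO-formula is equivalent on $\cC$ to an $\MSO[m]$-formula.
\item Every order-invariant MSO-formula is equivalent on $\cC$ to an $\MSO[m]$-formula.
\item A tournament on the universe is $\MSO[m]$-definable on $\cC$ with parameters.
\item A linear order on the universe is $\MSO[m]$-definable on $\cC$ with parameters.
\end{enumerate}
\end{theorem}

Formulas in (2) and (3) may have free set variables, and $\cC$ need not be closed under any operation. The theorem says that there is no partial collapse: a logic that gains one new modulus on $\cC$ gains all moduli and all order-invariant properties. By (4), a definable choice function also yields a definable order. Lifsches and Shelah~\cite{LS} proved a statement of this kind for infinite trees.

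In several cases Theorem~\ref{thm:main} gives a combinatorial criterion. The first one below closes the gap left in~\cite{CK}.

\begin{corollary}\label{cor:criteria}
The predicate ``$|X|$ is even'' is definable
\begin{enumerate}
\item in MSO on a class of laminar set systems if and only if their trees have bounded degree;
\item in MSO on a graph class of bounded clique-width if and only if for every $r$ there is an $s$ such that no graph in the class has $s$ disjoint non-empty vertex sets all of whose unions have cut-rank at most $r$;
\item in $\MSO_2$ on a graph class excluding a minor if and only if the number of components of $G-X$ is bounded by a function of $|X|$.
\end{enumerate}
\end{corollary}

The second use concerns transductions, where often only particular sets need to be counted. The \emph{counting quantifier} $\exists^{j\bmod p}z\,\psi$ states that the number of elements $z$ satisfying $\psi$ is $j$ modulo $p$.

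\begin{theorem}\label{thm:elim}
Let $\cC$ be a tame class. Let $\varphi(\bar x)$ be an MSO-formula with counting quantifiers in which no subformula $\exists^{j\bmod p}z\,\psi$ has a free set variable. Then the relation defined by $\varphi$ is MSO-definable on $\cC$ with parameters.
\end{theorem}

For example, one $\MSO_2$-formula with parameters defines, in every graph, the pairs of vertices that have an odd number of common neighbours.

Theorem~\ref{thm:main} fails for arbitrary set systems. In the system of all even subsets, parity is an atomic formula, while boundedly many parameters leave a non-trivial automorphism once the universe is large. We do not know whether our theorems hold for plain MSO on all binary structures; by (4), this would include ordering all tournaments. We also leave open whether Theorem~\ref{thm:elim} extends to all CMSO-formulas $\varphi(\bar x)$.

\section{Preliminaries}

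All structures and vocabularies are finite, and universes are non-empty. We write $\sd$ for symmetric difference. Trees are rooted, and every node is its own ancestor and descendant. For a node $v$, let $D_v$ be its set of descendants and $P_v$ its set of proper ancestors. A \emph{set of siblings} is a set of nodes $v$ with the same $P_v$. The \emph{top} of a set $e$ of nodes, if it exists, is the member of $e$ that is an ancestor of all members of $e$. A tree $T'$ \emph{refines} a tree $T$ on the same nodes if ancestors in $T$ remain ancestors in $T'$.

A set system is \emph{laminar} if it contains the universe and the singletons, and its members are non-empty and pairwise disjoint or nested. Its \emph{laminar tree} consists of its members, ordered by inclusion. The \emph{incidence structure} of a relational structure has one additional element for each tuple, unary relations naming the relation of the tuple, and binary relations for the projections to its entries. The graph of a partial function has no ladder of length two, so incidence structures form stable classes. The \emph{cut-rank} of a vertex set is the rank over $\mathrm{GF}(2)$ of the adjacency matrix between the set and its complement.

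\subsection{Logic and transductions}

We follow~\cite{CE} for MSO and transductions, and allow set predicates as in~\cite{CK}. Lowercase variables denote elements and uppercase variables denote sets. An object is \emph{definable on $\cC$ with parameters} if one formula, with additional free set variables $\bar Z$, defines it in each member of $\cC$ for some value of $\bar Z$. A formula using an additional linear order is \emph{order-invariant} if its truth does not depend on that order.

We say that $\cC$ is \emph{encoded} in a class $\mathcal D$ if we can choose, for each $\mathbb A\in\cC$, a structure $\mathbb B\in\mathcal D$ such that:
\begin{description}
\item[(E1)] $\mathbb B$ is an output on $\mathbb A$ of a fixed MSO-transduction that keeps all original elements;
\item[(E2)] fixed MSO-formulas define in $\mathbb B$ the universe and all symbols of $\mathbb A$.
\end{description}
Encodings compose, and Theorem~\ref{thm:normal} says that every tame class is encoded in a class of normal structures. By (E2), an $\MSO[m]$-formula about $\mathbb A$ translates into one about $\mathbb B$. By (E1) and backwards translation~\cite{CE}, an $\MSO[m]$-formula with parameters that speaks in $\mathbb B$ about original elements translates into an $\MSO[m]$-formula with parameters about $\mathbb A$.

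\section{Transducing normal trees}

In this section we prove Theorem~\ref{thm:normal}. With edge quantifiers, one can simply guess a depth-first search tree, as Courcelle did in~\cite{CouVIII}. Without them we work in rounds. In each round we compare the neighbourhood of each vertex with a prediction, and refine the current tree so that the set of errors has a top. Vertices with the same top then share a better prediction. Stability bounds the number of rounds.

\subsection{Giving every set a top}

\begin{lemma}\label{lem:tops}
There is an MSO-formula with parameters with the following property. Suppose a structure carries a tree $T$ and a family $\cE$ of non-empty sets of leaves of $T$, indexed by elements and given by a binary relation. For suitable parameters, the formula defines a refinement of $T$ in which every member of $\cE$ has a top.
\end{lemma}

\begin{proof}
For a set $C$ of nodes, let $\Gamma(C)$ be the graph on $C$ in which two nodes are adjacent if one is the $T$-parent of the other, or if both belong to some $e\in\cE$ with $e\subseteq C$.

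We partition the nodes into \emph{blocks}, arranged in a tree, by a recursive procedure. Its input is a pair $(C,x)$ where $C$ is closed under $T$-descendants, $\Gamma(C)$ is connected, and $x\in C$. Initially $C$ contains all nodes and $x$ is the root. The procedure creates the block $\beta$ consisting of the $T$-ancestors of $x$ in $C$, and we put $C_\beta=C$. This block is a path of $T$, whose highest node we call its \emph{first} node.

Every component $C'$ of $\Gamma(C\setminus\beta)$ is closed under $T$-descendants. Some edge of $\Gamma(C)$ leaves $C'$, and its end $x'\in C'$ satisfies one of the following:
\begin{description}
\item[(a)] the $T$-parent of $x'$ lies in $\beta$;
\item[(b)] $x'$ belongs to some $e\in\cE$ with $e\subseteq C$ and $e\cap\beta\ne\emptyset$.
\end{description}
We call the procedure on $(C',x')$ and make the block it creates a child of $\beta$. Thus $C_\beta$ is the union of $\beta$ and the blocks below it.

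Define a tree $T'$ by letting $x$ be an ancestor of $y$ if the block of $x$ is a proper ancestor of the block of $y$, or if they share a block and $x$ is a $T$-ancestor of $y$. Since each $C_\beta$ is closed under $T$-descendants, $T'$ refines $T$. For $e\in\cE$, let $\beta_e$ be the lowest block $\beta$ with $e\subseteq C_\beta$. Then $e$ meets $\beta_e$, as otherwise it would lie in one component of $\Gamma(C_{\beta_e}\setminus\beta_e)$. A block contains at most one leaf of $T$. Hence $e\cap\beta_e$ is a single node, and this node is the top of $e$ in $T'$.

It remains to define $T'$. One parameter marks the first nodes. This defines the blocks, since two nodes share a block exactly when they have the same nearest marked $T$-ancestor. The \emph{parity} of a block is the parity of its depth in the tree of blocks, and the parity of $e\in\cE$ is that of $\beta_e$. Two further parameters record these parities, on the nodes and on the indices of $\cE$.

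Call a block $\beta$ \emph{ready} for a set $Y$ if
\begin{itemize}
\item the $T$-parent of its first node, if there is one, lies in $Y$, and
\item every $e\in\cE$ that meets $\beta$ and has the opposite parity meets $Y$.
\end{itemize}
This condition is MSO-definable and is preserved when $Y$ grows. The root block is ready for every set. Call $Y$ \emph{initial} if it is a union of blocks that is closed under ancestors in the tree of blocks.

\begin{claim}\label{cl:ready}
If $Y$ is initial and $\beta$ has parent block $\gamma$, then $\beta$ is ready for $Y$ if and only if $\gamma\subseteq Y$.
\end{claim}

\begin{proof}
Suppose $\gamma\subseteq Y$, so that all blocks above $\beta$ lie in $Y$. The $T$-parent of the first node of $\beta$ lies in such a block, because $T'$ refines $T$. If $e$ meets $\beta$, then $\beta_e$ is an ancestor of $\beta$. If the parities differ, it is a proper ancestor, and so the top of $e$ lies in $Y$.

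Conversely, suppose $\beta$ is ready, and let $x'$ be the node from which it was created. In case (a), $x'$ is the first node of $\beta$, and its $T$-parent lies in $\gamma\cap Y$. In case (b), some $e$ with $\beta_e=\gamma$ meets $\beta$. This set meets $Y$, necessarily inside $C_\gamma$. In both cases $\gamma\subseteq Y$, as $Y$ is initial.
\end{proof}

It follows that a union of blocks $Y$ is initial if and only if
\begin{quote}
for every union of blocks $Y'\subsetneq Y$, some block in $Y\setminus Y'$ is ready for $Y'$.
\end{quote}
Indeed, if $Y$ is initial, take a block of minimum depth in $Y\setminus Y'$. The blocks above it form an initial subset of $Y'$, for which it is ready. Conversely, the displayed condition lets us build $Y$ from $\emptyset$ by adding one ready block at a time, and Claim~\ref{cl:ready} shows that each set on the way is initial.

So the initial sets are definable. A block $\gamma$ is an ancestor of $\beta$ exactly when every initial set containing $\beta$ contains $\gamma$. This defines $T'$.
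\end{proof}

\subsection{Centres}

The \emph{Littlestone dimension} of a family $\cK$ of sets is defined as follows. The empty family has dimension $-1$, and every other family has dimension at least $0$. We have $\dim\cK\ge i+1$, for $i\ge0$, if for some $x$ both $\{A\in\cK:x\in A\}$ and $\{A\in\cK:x\notin A\}$ have dimension at least $i$. For a binary relation $E$, write $E(v)=\{x:E(v,x)\}$. We use the following classical fact.

\begin{lemma}[{\cite[Lemma~6.7.9]{Hod}}]\label{lem:hodges}
For every $\ell$ there is a $d$ such that, if $E$ has no ladder of length $\ell$, then the family of all sets $E(v)$ has dimension at most $d$.
\end{lemma}

The \emph{centre} of a non-empty family $\cK$ is
\[
z(\cK)=\bigl\{x:\dim\{A\in\cK:x\in A\}=\dim\cK\bigr\}.
\]
It is essentially the prediction of Littlestone's learning algorithm~\cite{Lit}. Two sets \emph{agree at $x$} if both or neither contain $x$.

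\begin{observation}\label{obs:centre}
For every $x$, the members of $\cK$ that disagree with $z(\cK)$ at $x$ form a family of smaller dimension than $\cK$. In particular, some member agrees with $z(\cK)$ at $x$.
\end{observation}

Indeed, for $x\notin z(\cK)$ this is the definition of the centre. For $x\in z(\cK)$ it holds because the two subfamilies determined by $x$ cannot both have dimension $\dim\cK$.

\subsection{The transduction}

\begin{proof}[Proof of Theorem~\ref{thm:normal} for stable classes]
Let $U$ be the universe of the input. We keep $U$ and the unary relations of the input as unary relations, and start with a star on $U$ whose root is chosen by a parameter. We treat the binary relations one after another. We only ever add leaves and refine the tree, so tops remain tops and tuples on a branch remain on a branch. It therefore suffices to describe the treatment of one relation $E$. Let $d$ be given by Lemma~\ref{lem:hodges}.

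Put $U_1=U$ and $x^0=x$ for $x\in U$. We perform rounds $j=1,\dots,d+1$. At the start of round $j$, each $v\in U_j$ has a \emph{history} $(t_1(v),\dots,t_{j-1}(v))$, which is a sequence of nodes.
\begin{enumerate}
\item For each $x\in U$, add a new leaf $x^j$ as a child of $x^{j-1}$.
\item For $v\in U_j$, let $\cK_j(v)$ be the family of the sets $E(w)$ such that $w\in U_j$ has the same history as $v$. Let $z_j(v)$ be its centre, and put
\[
e_j(v)=\{v^j\}\cup\{x^j:x\in E(v)\sd z_j(v)\}.
\]
\item Refine the tree by Lemma~\ref{lem:tops}, so that each $e_j(v)$ has a top $t_j(v)$.
\item Put $U_{j+1}=\{v\in U_j:t_j(v)\ne v^j\}$.
\end{enumerate}
As all dimensions are at most $d$, the centres are first-order definable from $E$ and the histories. So each round is an MSO-transduction.

Let $v\in U_{j+1}$ and $t_j(v)=x^j$. Every member of $\cK_{j+1}(v)$ belongs to $\cK_j(v)$ and disagrees with $z_j(v)$ at $x$. By Observation~\ref{obs:centre}, we have $0\le\dim\cK_{j+1}(v)<\dim\cK_j(v)$. Hence $U_{d+2}=\emptyset$.

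\begin{claim}\label{cl:below}
Let $v\in U_{j+1}$. If $x=v$, or $x\in E(v)\sd z_{j+1}(v)$, or $x\in z_j(v)\sd z_{j+1}(v)$, then $x^j$ is a descendant of $t_j(v)$.
\end{claim}

\begin{proof}
For $x=v$ this holds because $v^j\in e_j(v)$. Consider the other two cases. If every member of $\cK_{j+1}(v)$ agreed with $z_j(v)$ at $x$, then so would $E(v)$ and, by Observation~\ref{obs:centre}, $z_{j+1}(v)$. This contradicts the choice of $x$. So $x^j\in e_j(w)$ for some $w$ with $t_j(w)=t_j(v)$.
\end{proof}

In particular, $t_{j+1}(v)$ is a descendant of $t_j(v)$. We replace $E$ by the following definable relations. The first is the set $Z=z_1(v)$, which does not depend on $v$. The others are, for $1\le j\le d$,
\begin{align*}
H_j&=\{(t_1(v),\dots,t_j(v),v):v\in U_{j+1}\},\\
Q_j&=\{(t_1(v),\dots,t_j(v),x):v\in U_{j+1},\ x\in z_j(v)\sd z_{j+1}(v)\},
\end{align*}
together with
\[
F=\{(v,x):\text{for some $j$, }v\in U_j\setminus U_{j+1}\text{ and }x\in E(v)\sd z_j(v)\}.
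\]
By Claim~\ref{cl:below}, the entries of a tuple of $H_j$ are ancestors of $v^j$, and the entries of a tuple of $Q_j$ are ancestors of $x^j$. For a pair in $F$, the node $v^j$ is the top of $e_j(v)$, so both $v$ and $x$ are ancestors of $x^j$. Thus all these tuples lie on branches. Once every binary relation has been treated, we forget the auxiliary relations and obtain a normal structure.

Finally, let $v\in U_j\setminus U_{j+1}$. The relations $H_i$ determine $j$ and the history of $v$. The sets $z_i(v)$ and $z_{i+1}(v)$ depend only on $t_1(v),\dots,t_i(v)$, so
\[
E(v)=Z\sd Q_1(t_1(v),\cdot)\sd\cdots\sd Q_{j-1}(t_1(v),\dots,t_{j-1}(v),\cdot)\sd F(v,\cdot).
\]
As $j\le d+1$, this is a first-order definition of $E$.
\end{proof}

\subsection{Beyond stable classes}\label{sec:beyond}

The remaining tame classes reduce to stable ones by two known theorems.
\begin{itemize}
\item Campbell and K\"ohler~\cite[Theorem~2]{CK} give an MSO-transduction that maps every laminar set system to its laminar tree, with the original elements as leaves.
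\item Siebertz~\cite[Theorem~1.1]{Sie} gives, for every $k$, a number $\ell$ and an MSO-transduction that maps every graph of clique-width at most $k$ to a clique expression of width at most $\ell$ for it. Each leaf is a copy of the vertex it represents. The expressions are those of~\cite{BGP}, in which a join has any number of unordered inputs.
\end{itemize}
In both cases the input is MSO-definable in the output. We apply the appropriate transduction to each symbol of the second or third kind in the definition of tameness, using separate copies for the new nodes. We represent each resulting tree by its labels, its parent function, and the function sending leaves to original elements. This encodes the tame class in a stable class, and completes the proof of Theorem~\ref{thm:normal}.

\section{Simulating counting quantifiers}

To order a normal structure it suffices to order the children of each node. Siblings can be compared by the logical types of their subtrees, because their common ancestors are already ordered. We will show that, if parity is definable, then siblings can be coloured so that their types differ. The difficulty is that an element lies below unboundedly many sets of siblings, each asking for its own colouring. As in~\cite{CK}, we must arrange that each element is used only a bounded number of times. Here, however, a node may need an unbounded amount of information, spread over its whole subtree.

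Throughout this section we fix $m\ge1$ and a vocabulary of normal structures.

\subsection{Types}

A \emph{$k$-colouring} of a set $B$ is a map $c\colon B\to\{0,1\}^k$, or equivalently a $k$-tuple of subsets of $B$. Let $P$ and $B$ be disjoint sets of nodes, and count equality among the relations. The \emph{pattern} of a tuple that lies in $P\cup B$ and meets $B$ consists of the name of its relation and of the tuple itself, with each entry in $B$ replaced by its colour.

The type $\tp_0^P(B,c)$ consists of the set of all these patterns and of the number of elements of each colour modulo $m$. Types of higher \emph{rank} are defined by
\[
\tp_{h+1}^P(B,c)=\{\tp_h^P(B,c'):c'\text{ is a $(k+1)$-colouring whose first $k$ coordinates are }c\}.
\]
Types of rank $0$ are added by uniting the sets of patterns and adding the counts. For higher ranks, put $\sigma+\tau=\{\alpha+\beta:\alpha\in\sigma,\ \beta\in\tau\}$. This addition is associative and commutative. We write $t\tau$ for the sum of $t$ copies of $\tau$.

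We use the following standard facts of the composition method~\cite{She,CE}. In (T2) and (T3), the structure and a node $u$ are fixed.
\begin{description}
\item[(T1)] For any map $f$ between sets of colours, the rank-$h$ type of $(B,c)$ determines the types of $(B,f\circ c)$ of all ranks up to $h$.
\item[(T2)] If coloured sets $B_i$ lie in the subtrees of distinct children of $u$, then the type of their union over $P_u\cup\{u\}$ is the sum of their types.
\item[(T3)] Let $B$ be a coloured subset of $D_u\setminus\{u\}$. Its type over $P_u\cup\{u\}$ and the colour of $u$ determine the type of $B\cup\{u\}$ over $P_u$. If $B=D_u\setminus\{u\}$, then its type and the colouring outside $B$ determine the type of the whole structure over $\emptyset$.
\item[(T4)] For every $\MSO[m]$-formula there is an $h$ such that its truth depends only on the rank-$h$ type over $\emptyset$ of the whole structure, coloured by the free variables. Elements are treated as singletons.
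\end{description}
Facts (T1)--(T3) are immediate for rank $0$, since a tuple that meets $D_v$ lies in $P_v\cup D_v$. They pass from $h$ to $h+1$ because a colouring can be extended independently on disjoint sets. Fact (T4) follows by induction on formulas written with set variables only.

\begin{observation}\label{obs:compare}
For all $h$ and $k$, there are a linear order on the rank-$h$ types of $k$-coloured sets over $P_v$, depending only on $P_v$, and an $\MSO[m]$-formula that compares the types of two given coloured sets in this order.
\end{observation}

\begin{proof}
The tree orders $P_v$ linearly, so patterns can be ordered lexicographically. Given a linear order on some objects, order sets of them by letting $\sigma<\tau$ if the least member of $\sigma\sd\tau$ lies in $\tau$. For rank $0$, apply this to the sets of patterns, and break ties by a fixed order on the counts. This is definable by quantifying over tuples. For rank $h+1$, apply it to sets of rank-$h$ types. This is definable by quantifying over extensions of the two colourings.
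\end{proof}

From now on, types of subsets of $D_v$ are taken over $P_v$. Let $n_{h,k}(v)$ be the number of rank-$h$ types of $k$-colourings of $D_v$, and put $n_{-1,k}(v)=2^k$. Distinct constant colourings have distinct types. Together with (T1), this gives
\begin{equation}\label{eq:n}
2^k\le n_{h,k}(v)\le n_{h+1,k}(v),\qquad n_{h,k}(v)\,n_{h,k'}(v)\le n_{h,k+k'}(v).
\end{equation}

It is well known that MSO cannot count many equivalent parts. We need the threshold to be bounded by the number of types of \emph{lower} rank that one part actually realises.

\begin{lemma}\label{lem:threshold}
Let $h,k\ge0$ and $k'=k+h+m(h+1)$. To each rank-$h$ type $\tau$ of a $k$-colouring we can assign a number $t(\tau)\ge1$ such that $t\tau=(t+m)\tau$ for all $t\ge t(\tau)$, and such that
\[
t(\tau)+m\le n_{h-1,k'}(v)
\]
whenever some $k$-colouring of $D_v$ has type $\tau$.
\end{lemma}

\begin{proof}
Let $w(\tau)$ be the number of sequences $\tau\ni\alpha_1\ni\dots\ni\alpha_h$, which is $1$ for $h=0$. Put $t(\tau)=(m+1)^hw(\tau)$.

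We prove the equation by induction on $h$. It is clear for $h=0$. For $h>0$ we have $t(\tau)\ge\sum_{\alpha\in\tau}(t(\alpha)+m)$. A member of $t\tau$ or $(t+m)\tau$ has the form $\sum_{\alpha\in\tau}a_\alpha\alpha$, where the coefficients sum to $t$ or $t+m$, respectively. Hence $a_\alpha\ge t(\alpha)+m$ for some $\alpha$. By induction, raising or lowering this coefficient by $m$ does not change the sum. This proves both inclusions.

For $h>0$, each sequence counted by $w(\tau)$ is realised by extending the given colouring of $D_v$ by $h$ coordinates. By (T1), the rank-$(h-1)$ type of the resulting colouring determines the sequence. So $w(\tau)\le n_{h-1,k+h}(v)$, which also holds for $h=0$. Now $t(\tau)+m\le(m+1)^{h+1}w(\tau)\le 2^{m(h+1)}w(\tau)$, and \eqref{eq:n} gives the bound.
\end{proof}

\subsection{The colouring}

The next lemma turns separate colourings, one for each set of siblings, into a single one. The sets in its statement need not be definable.

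\begin{lemma}\label{lem:colouring}
For all $h\ge-1$ and $k\ge0$ there is an $\MSO[m]$-formula with parameters with the following property. Let $\mathcal S$ be a family of disjoint sets of siblings in a normal structure, such that $|S|\le n_{h,k}(v)$ whenever $v\in S\in\mathcal S$. Then, for one choice of parameters, the formula defines a linear order on every $S\in\mathcal S$.
\end{lemma}

\begin{proof}
We use induction on $h$, for all $k$ at once. For $h=-1$, give the members of each $S$ distinct colours in $\{0,1\}^k$ and compare the colours.

Let $h\ge0$. All types below have rank $h$. We choose some nodes as \emph{leaders}, and a $k$-colouring $c_r$ of $D_r$ for each leader $r$. Write $r(u)$ for the nearest ancestor of $u$ that is a leader. The root is a leader, with an arbitrary colouring. We proceed downwards. When $r(u)$ is known, we do the following for each $S\in\mathcal S$ consisting of children of $u$.
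\begin{enumerate}
\item Partition $S$ into classes according to the type $\tau$ of $(D_v,c_{r(u)})$.
\item In each class with at least $t(\tau)+m$ members, choose a multiple of $m$ members as leaders, leaving at least $t(\tau)$ and fewer than $t(\tau)+m$ members.
\item Give the new leaders $v\in S$ colourings $c_v$ such that the types of $(D_v,c_v)$ are pairwise distinct. This can be done greedily, since each $v$ has at least $|S|$ types available.
\end{enumerate}
No other child of $u$ is a leader.

We combine these colourings into one by putting $c(u)=c_{r(u)}(u)$. Let $R_v$ be obtained from $D_v$ by deleting the subtrees of all leaders that are proper descendants of $v$. Then $c$ agrees with $c_{r(v)}$ on $R_v$. The next claim says that the parts which were overwritten are not needed to read the type.

\begin{claim}\label{cl:prune}
For every node $v$, the coloured sets $(R_v,c)$ and $(D_v,c_{r(v)})$ have the same type.
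\end{claim}

\begin{proof}
We argue from the leaves upwards. For a child $w$ of $v$, let $\tau_w$ be the type of $(D_w,c_{r(v)})$. By (T2), the type of $(D_v\setminus\{v\},c_{r(v)})$ over $P_v\cup\{v\}$ is the sum of all $\tau_w$. If $w$ is not a leader, then $r(w)=r(v)$, so $(R_w,c)$ has type $\tau_w$ by induction. Hence the type of $(R_v\setminus\{v\},c)$ over $P_v\cup\{v\}$ is the sum of $\tau_w$ over the children that are not leaders. By step~2 and Lemma~\ref{lem:threshold}, the two sums are equal. Now apply (T3).
\end{proof}

Take $c$ and the set of leaders as parameters. The \emph{label} of $v$ consists of the type of $(R_v,c)$ and one bit saying whether $v$ is a leader. The set $R_v$ is definable from $v$, so Observation~\ref{obs:compare} gives a definable linear order on the labels of siblings.

By Claim~\ref{cl:prune}, the leaders in a set $S\in\mathcal S$ have distinct labels. The non-leaders in $S$ with a given label are those left in one class in step~2. By Lemma~\ref{lem:threshold}, their number is at most $n_{h-1,k'}(v)$ for each of them. So the induction hypothesis for $(h-1,k')$ applies to the family of all these sets of non-leaders. Our formula compares labels first, and breaks ties by the formula from the induction hypothesis.
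\end{proof}

\subsection{From counting to order}

Consider a normal structure with a definable set $U$, and let $W$ be the set of ancestors of elements of $U$. A \emph{$q$-group} is a maximal set of siblings in $W$ whose uncoloured subtrees have the same rank-$q$ type. If $h+k\le q$, then the subtrees of all members of a $q$-group realise the same set of rank-$h$ types of $k$-colourings. This set is obtained by unfolding their common type of rank $h+k$.

\begin{lemma}\label{lem:small}
Suppose that, on a class of such structures, an $\MSO[m]$-formula with parameters defines either a tournament on $U$, or the predicate ``$p$ divides $|X|$'' for $X\subseteq U$, where $p$ does not divide $m$. Then there is a $q$ such that $|S|\le n_{q,q}(v)$ for every $q$-group $S$ and every $v\in S$.
\end{lemma}

\begin{proof}
Let $k$ be the number of free variables of the formula, including its parameters $\bar Z$. Take $h$ from (T4) and $k'$ from Lemma~\ref{lem:threshold}. Put $q=h+2k+k'+2p+m$, with $p=1$ in the case of a tournament. Fix a structure, suitable parameters, a $q$-group $S$ and $v\in S$. Put $n=n_{h,k}(v)$, and choose $u_s\in U\cap D_s$ for each $s\in S$.

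In the case of a tournament, let $\alpha_s$ and $\beta_s$ be the rank-$h$ types of $D_s$ coloured by $(\{u_s\},\emptyset,\bar Z)$ and by $(\emptyset,\{u_s\},\bar Z)$. There are at most $n^2$ possible pairs $(\alpha_s,\beta_s)$. If distinct $s,s'$ had the same pair, then by (T2)--(T4) the formula would not distinguish $(u_s,u_{s'})$ from $(u_{s'},u_s)$. So $|S|\le n^2$.

In the case of counting, let $\alpha_s$ and $\beta_s$ be the rank-$h$ types of $D_s$ coloured by $(\emptyset,\bar Z)$ and by $(\{u_s\},\bar Z)$. Put $t=p\,n_{h-1,k'}(v)$, and suppose that $2t+m$ members of $S$ have the same pair $(\alpha,\beta)$. Both types are realised by colourings of $D_v$, so $t\ge t(\alpha)$ and $t\ge t(\beta)$. Let $X$ consist of the elements $u_s$ for $t$ of these members, and let $X'$ consist of them for $t+m$ members. By Lemma~\ref{lem:threshold},
\[
t\beta+(t+m)\alpha=(t+m)\beta+t\alpha.
\]
By (T2)--(T4), the formula does not distinguish $X$ from $X'$. But $p$ divides $|X|$ and does not divide $|X'|$, a contradiction. So $|S|\le n^2(2t+m)$.

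In both cases $|S|\le(2p+m)\,n_{h,k}(v)^2\,n_{h-1,k'}(v)$, which is at most $n_{q,q}(v)$ by \eqref{eq:n}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (5). To evaluate an order-invariant formula, guess the parameters, check that they define a linear order, and use that order. This gives (3). Counting is expressible along any linear order, so (3) implies (2). Clearly (2) implies (1), and (5) implies (4).

Now assume (1) or (4). By Theorem~\ref{thm:normal}, the class $\cC$ is encoded in a class of normal structures. In the structure chosen for $\mathbb A\in\cC$, let $U$ be the universe of $\mathbb A$. By (E2), Lemma~\ref{lem:small} applies to the chosen structures and gives a number $q$. By Lemma~\ref{lem:colouring}, a single formula with parameters orders all $q$-groups. Observation~\ref{obs:compare} orders the different $q$-groups below each node. So the children in $W$ of every node are definably ordered.

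The preorder traversal of $W$ is then definable. A node precedes its proper descendants, and two incomparable nodes are ordered as their ancestors among the children of their least common ancestor. We restrict this linear order to $U$ and translate it back to $\mathbb A$ using (E1). This gives (5).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criteria}]
We take $m=1$. Trees of bounded degree can be ordered by giving siblings distinct colours.

(1) The laminar tree is a normal encoding, so bounded degree suffices. In a tree with no further relations, all elements of $P_v$ are related to $D_v$ in the same way. Hence the number of possible rank-$q$ types of $q$-colourings over $P_v$ is bounded in terms of $q$. If parity is definable, then Lemma~\ref{lem:small} shows that each node has boundedly many $q$-groups of children, each of bounded size.

(2) Take the clique expression of width at most $\ell$ from Section~\ref{sec:beyond}. Any union of the vertex sets below the children of one node has cut-rank at most $\ell$. So the stated condition bounds the degree of the expression, and an order is definable.

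Conversely, suppose parity is definable. By Theorem~\ref{thm:main}, so is an order $<$, with parameters. Let $X$ have cut-rank at most $r$. On each side of the cut there are at most $2^r$ neighbourhoods in the other side. So the graph is obtained by a quantifier-free formula from the disjoint union of the two sides, coloured with boundedly many colours. By the composition theorem for disjoint unions~\cite{CE}, the truth of $x<y$, for $x\in X$ and $y\notin X$, depends on $x$ only through one of boundedly many types. Hence $X$ is a union of boundedly many intervals of $<$. Given $s$ sets as in the statement, choose one vertex in each, list the sets in the order of these vertices, and take the union of every second set. This union requires at least $\lfloor s/2\rfloor$ intervals, so $s$ is bounded in terms of $r$.

(3) Blumensath and Courcelle~\cite{BC} proved that a graph class excluding a minor has an order that is $\MSO_2$-definable with parameters exactly when the stated condition holds. Apply Theorem~\ref{thm:main} to the incidence structures.
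\end{proof}

\subsection{Removing counting quantifiers from transductions}

Even when no order is definable, we can discard siblings whose contributions to a count cancel, and order what remains.

\begin{proof}[Proof of Theorem~\ref{thm:elim}]
We remove the counting quantifiers from the inside outwards, treating the parameters introduced so far as unary relations. By Theorem~\ref{thm:normal}, it suffices to consider normal structures and to compute, for an MSO-formula $\psi(x_1,\dots,x_r,z)$, the number of solutions $z$ modulo $p$. We use types with $m=1$, and take $h\ge1$ as in (T4) for $\psi$.

For $z\in D_v$, let $\pi_v(z)$ be the rank-$h$ type of $(D_v,\{z\})$. Let $A_v$ be the set of these types. For $\alpha\in A_v$, let $\mu_v(\alpha)$ be the number of $z$ with $\pi_v(z)=\alpha$, modulo $p$. A \emph{cluster} is a maximal set of siblings with the same pair $(A_v,\mu_v)$.

Suppose $s,s'$ are siblings and $\pi_s(z)=\pi_{s'}(z')$. By (T1)--(T4), we have $\pi_v(z)=\pi_v(z')$ for every proper ancestor $v$ of $s$. Also $\psi(\bar x,z)$ is equivalent to $\psi(\bar x,z')$ whenever $\bar x$ avoids $D_s\cup D_{s'}$. This gives the following cancellation property.
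\begin{description}
\item[($*$)] The subtrees of any $p$ members of a cluster together contribute $0$ modulo $p$ to each value of $\mu_v$, for every proper ancestor $v$. If they avoid $\bar x$, they also contribute $0$ to the number of solutions of $\psi(\bar x,z)$.
\end{description}

In each cluster, mark a multiple of $p$ members, leaving fewer than $p$ unmarked. We first order the unmarked children of each node. For $A'\subseteq A_v$, colour $D_v$ by the set $\{z:\pi_v(z)\in A'\}$. The rank-$(h+1)$ type of this colouring determines $A'$, because types of rank $h\ge1$ recognise the extensions by singletons. Thus $n_{h+1,1}(v)\ge2^{|A_v|}$. By \eqref{eq:n}, the number of unmarked siblings sharing a set $A_v$ is at most
\[
p^{|A_v|+1}\le 2^{2p|A_v|}\le n_{h+1,2p}(v).
\]
Lemma~\ref{lem:colouring} orders each such set of siblings. Siblings with different sets $A_v$ are compared as in Observation~\ref{obs:compare}.

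Let $R_v$ now be obtained from $D_v$ by deleting the subtrees of all marked proper descendants of $v$. The preorder traversal of $R_v$ is definable, so MSO can count in $R_v$. By ($*$), the values of $\mu_v$ can be computed by counting only the elements $z\in R_v$, with $\pi_v(z)$ still evaluated in $D_v$. Hence the clusters are definable. The clusters below each node are definably ordered, by comparing first $A_v$ and then $\mu_v$ lexicographically.

Given $\bar x$, call a set $Y$ \emph{balanced} if
\begin{itemize}
\item it contains the root and $\bar x$, and is closed under ancestors;
\item it contains all unmarked children of its nodes;
\item in each cluster, the number of marked members in $Y$ is a multiple of $p$ and at most $pr$.
\end{itemize}
This is expressible in MSO. A balanced set can be built from the root downwards. Indeed, each cluster has at most $r$ marked members that are ancestors of entries of $\bar x$, and we add further marked members until we reach a multiple of $p$.

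The complement of a balanced set is a union of subtrees that avoid $\bar x$, and each cluster contains a multiple of $p$ of their roots. By ($*$), it therefore suffices to count the solutions of $\psi(\bar x,z)$ in $Y$. Our formula guesses a balanced set $Y$, together with a colouring by $pr$ colours that distinguishes the marked members of $Y$ within each cluster. With the orders already defined, this orders the children in $Y$ of every node. The formula then counts the solutions along the preorder traversal of $Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} A.~Blumensath and B.~Courcelle. Monadic second-order definable graph orderings. \emph{Log. Methods Comput. Sci.} 10(1:2), 2014.

\bibitem{Boj} M.~Boja\'nczyk. The category of MSO transductions. arXiv:2305.18039, 2023.

\bibitem{BGP} M.~Boja\'nczyk, M.~Grohe and M.~Pilipczuk. Definable decompositions for graphs of bounded linear cliquewidth. \emph{Log. Methods Comput. Sci.} 17(1:5), 2021.

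\bibitem{BP} M.~Boja\'nczyk and M.~Pilipczuk. Definability equals recognizability for graphs of bounded treewidth. In \emph{LICS 2016}, 407--416.

\bibitem{CGKKK} R.~Campbell, B.~Guillon, M.~M.~Kant\'e, E.~J.~Kim and N.~K\"ohler. CMSO-transducing tree-like graph decompositions. In \emph{STACS 2025}, LIPIcs 327, 22:1--22:18.

\bibitem{CK} R.~Campbell and N.~K\"ohler. The role of counting quantifiers in laminar set systems. arXiv:2512.02617, 2025.

\bibitem{CouVIII} B.~Courcelle. The monadic second-order logic of graphs VIII: Orientations. \emph{Ann. Pure Appl. Logic} 72:103--143, 1995.

\bibitem{CouX} B.~Courcelle. The monadic second-order logic of graphs X: Linear orderings. \emph{Theoret. Comput. Sci.} 160:87--143, 1996.

\bibitem{CE} B.~Courcelle and J.~Engelfriet. \emph{Graph Structure and Monadic Second-Order Logic}. Cambridge University Press, 2012.

\bibitem{GR} T.~Ganzow and S.~Rubin. Order-invariant MSO is stronger than counting MSO in the finite. In \emph{STACS 2008}, 313--324.

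\bibitem{Hod} W.~Hodges. \emph{Model Theory}. Cambridge University Press, 1993.

\bibitem{LS} S.~Lifsches and S.~Shelah. Uniformization, choice functions and well orders in the class of trees. \emph{J. Symbolic Logic} 61:1206--1227, 1996.

\bibitem{Lit} N.~Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. \emph{Machine Learning} 2:285--318, 1988.

\bibitem{She} S.~Shelah. The monadic theory of order. \emph{Ann. of Math.} 102:379--419, 1975.

\bibitem{Sie} S.~Siebertz. Definable decompositions for graphs of bounded cliquewidth. arXiv:2611.36387, 2026.

\end{thebibliography}

\end{document}
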